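# A short proof of well-posedness for fully nonlinear elliptic systems on $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzourakis proved that, under his K-condition, the system $F(\cdot,D^2u)=f$ on $\mathbb R^n$, $n\ge5$, has a unique strong solution for every $f\in L^2$, with a stability estimate. We prove this in about a page from Plancherel's theorem and the Sobolev inequality for test functions. The proof needs no linear existence theorem, fixed point theorem, compactness argument, cut-off or mollification. Existence holds because the distance $d$ from the datum to the range satisfies $d\le kd$ with $k<1$. A separate final section removes the Lipschitz hypothesis implicit in the theorem.

## 1. The theorem

Let $E=\mathbb R^N\otimes\mathbb S(n)$ be the space of real arrays $Z=(Z_{qij})$ that are symmetric in $i,j$. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for the norm of $L^2(\mathbb R^n)$. A constant real tensor $A$ defines a linear map $E\to\mathbb R^N$ and an $N\times N$ matrix symbol:
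$$
(AZ)_p=\sum_{q,i,j}A_{pqij}Z_{qij},\qquad a(\xi)_{pq}=\sum_{i,j}A_{pqij}\xi_i\xi_j .
$$
The tensor is *rank-one positive* if
$$
\nu:=\min_{|\xi|=|\eta|=1}\eta\cdot a(\xi)\eta>0 .
$$

For $n\ge5$, let $W=W^{2,2}_*(\mathbb R^n)^N$ be the Banach space of twice weakly differentiable maps $u:\mathbb R^n\to\mathbb R^N$ with
$$
\|u\|_W:=\|u\|_{L^{2n/(n-4)}}+\|Du\|_{L^{2n/(n-2)}}+\|D^2u\|<\infty .
$$

A map $F:\mathbb R^n\times E\to\mathbb R^N$ is *Carathéodory* if it is measurable in $x$ and, for a.e. $x$, continuous in $X$. It satisfies the *K-condition* if there are a rank-one positive $A$, a positive function $\alpha$ with $\alpha,1/\alpha\in L^\infty$, and $\beta,\gamma>0$ with $\beta+\gamma<1$, such that
$$
\big|AZ-\alpha(x)\,[F(x,X+Z)-F(x,X)]\big|^2\le\beta\nu^2|Z|^2+\gamma|AZ|^2 \tag{K}
$$
for a.e. $x$ and all $X,Z\in E$.

**Theorem 1** (Katzourakis [6, Section 4]). *Let $n\ge5$, and let $F$ be a Carathéodory map satisfying the K-condition and $F(\cdot,0)=0$. For every $f\in L^2(\mathbb R^n)^N$ there is exactly one $u\in W$ with*
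$$
F(\cdot,D^2u)=f\quad\text{a.e. on }\mathbb R^n .
$$
*There is a constant $C$, depending only on $F$ and the dimensions, such that $\|u\|_W\le C\|f\|$ and*
$$
\|w-v\|_W\le C\,\|F(\cdot,D^2w)-F(\cdot,D^2v)\|\qquad\text{for all }v,w\in W. \tag{1}
$$

The statement in [6] also assumes $N\ge2$ and $A_{pqij}=A_{qpji}$. We need neither assumption.

## 2. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the one in [6]. It has three parts.

1. The inequality $\nu\|D^2u\|\le\|AD^2u\|$ is proved for test functions. It is extended to $W$ by an approximation argument, which is left to the reader.
2. The linear system $AD^2u=f$ is solved in $W$. This is the longest part. It uses a regularisation of $|\xi|^{-2}$ by Schwartz functions, Young's convolution inequality, uniform bounds and weak compactness.
3. Bijectivity is transferred to the nonlinear operator by Campanato's theorem on near operators [3], which rests on Banach's fixed point theorem.

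Later work on related whole-space problems also first inverts the linear operator and then applies Campanato's theorem. Abugirda and Katzourakis [1] do this for first order systems. Chatzakou, Ruzhansky and Yannakakis [4] do it for scalar equations on stratified groups, including $\mathbb R^n$. Their linear step uses a fundamental solution, duality of homogeneous Sobolev spaces and a Liouville theorem.

**What is new** is a proof that does without parts 2 and 3 and without the approximation in part 1.

- We take the Fourier transform of the Hessian, never of $u$. The Hessian inequality then holds on all of $W$ at once, and the singular multiplier $|\xi|^{-2}$ does not occur.
- Instead of linear solvability, we use only that the functions $AD^2\varphi$, with $\varphi\in C_c^\infty$, are dense in $L^2$. This takes two lines to prove. One triangle inequality then shows that the nonlinear operator has dense range.
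- We prove existence in the closure of $C_c^\infty$ and uniqueness in $W$. Together these force the two spaces to coincide, so the density of test functions needs no separate proof.

The individual tools are classical. Using Plancherel's theorem with rank-one positivity goes back to Van Hove, and identity (4) below is the usual formula for the second order Riesz transforms. Inequality (5) is Campanato's nearness condition, obtained by integrating (K) as in [6]. The distance argument is a nonlinear form of the one behind F. Riesz's lemma. I claim no novelty for the abstract principle that nearness preserves density of the range; see Tarsia [8] for results of this kind.

## 3. Proof of Theorem 1

Besides elementary measure theory and Hilbert space theory, we use two textbook facts.

**Fourier transform.** The Fourier transform is unitary on $L^2$, and $\widehat{D_jg}=i\xi_j\hat g$ for tempered distributions. So a constant-coefficient differential identity between $L^2$ functions becomes an algebraic identity between their transforms. That identity holds a.e., because both sides are locally integrable.

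**Sobolev inequality** [5, §5.6.1]. If $1\le p<n$ and $\psi\in C_c^\infty(\mathbb R^n)$, then $\|\psi\|_{L^{np/(n-p)}}\le c_{n,p}\|D\psi\|_{L^p}$.

Let $V$ be the closure of $C_c^\infty(\mathbb R^n)^N$ in $W$. Apply the Sobolev inequality with $p=2$ and with $p=2n/(n-2)$, which is less than $n$ since $n\ge5$. Passing to the closure, we obtain $S=S(n,N)$ with
$$
\|u\|_W\le S\|D^2u\|\qquad(u\in V). \tag{2}
$$
Put
$$
Lu=AD^2u,\qquad G(u)=\alpha F(\cdot,D^2u),\qquad k=\sqrt{\beta+\gamma}<1 .
$$
The function $G(u)$ is measurable because $F$ is Carathéodory.

### Step 1. Two facts about $L$

We claim that
$$
\nu\|D^2u\|\le\|Lu\|\ \text{ for all }u\in W,\qquad\text{and}\qquad L(C_c^\infty)\text{ is dense in }L^2. \tag{3}
$$

Write $\omega=\xi/|\xi|$. By Cauchy–Schwarz, $|a(\omega)\eta|\ge\nu|\eta|$ for real $\eta$. Since $a(\omega)$ is a real matrix, the same holds for complex $\eta$.

Let $u\in W$ and $h=\Delta u\in L^2$. Transforming the identity $\Delta(D_iD_ju)=D_iD_jh$ gives
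$$
\widehat{D_iD_ju}=\omega_i\omega_j\,\hat h\quad\text{a.e.} \tag{4}
$$
Hence
$$
|\widehat{Lu}|=|a(\omega)\hat h|\ge\nu|\hat h|=\nu|\widehat{D^2u}|\quad\text{a.e.},
$$
and Plancherel's theorem gives the first claim.

If $g\in L^2$ is orthogonal to $L(C_c^\infty)$, then $\sum_{p,i,j}A_{pqij}D_iD_jg_p=0$ for each $q$. Thus $a(\xi)^{\top}\hat g(\xi)=0$ a.e. The matrix $a(\xi)$ is invertible for $\xi\ne0$, so $g=0$. This gives the second claim.

### Step 2. $G$ is injective on $W$

Let $u,\varphi\in W$. Integrate (K) with $X=D^2u$ and $Z=D^2\varphi$, and use (3):
$$
\|G(u+\varphi)-G(u)-L\varphi\|\le k\|L\varphi\| . \tag{5}
$$
The triangle inequality and (3) now give, for $v,w\in W$,
$$
(1-k)\,\nu\,\|D^2(w-v)\|\le\|G(w)-G(v)\|\le(1+k)\|L(w-v)\| . \tag{6}
$$
Since $G(0)=0$, the right inequality shows that $G$ maps $W$ continuously into $L^2$. The left inequality shows that $G$ is injective, because the only affine map in $W$ is $0$.

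### Step 3. $G$ maps $V$ onto $L^2$

Fix $g\in L^2$ and let $d=\inf_{u\in V}\|g-G(u)\|$, which is finite. For $u\in V$ and $\varphi\in C_c^\infty$, (5) gives
$$
d\le\|g-G(u+\varphi)\|\le\|g-G(u)-L\varphi\|+k\|L\varphi\| .
$$
By (3) we may let $L\varphi$ tend to $g-G(u)$ in $L^2$. This yields $d\le k\|g-G(u)\|$. Taking the infimum over $u\in V$ gives
$$
d\le kd,\qquad\text{so}\qquad d=0 .
$$
Choose $u_m\in V$ with $G(u_m)\to g$. By (6) and (2), $(u_m)$ is a Cauchy sequence in $V$. By continuity, its limit $u\in V$ satisfies $G(u)=g$.

### Conclusion

The map $G:W\to L^2$ is injective, and it already maps the subset $V$ onto $L^2$. Therefore $V=W$ and $G$ is a bijection.

The system $F(\cdot,D^2u)=f$ is equivalent to $G(u)=\alpha f$, so it has exactly one solution in $W$. Since $V=W$, inequalities (2) and (6) give (1) with
$$
C=\frac{S\,\|\alpha\|_{L^\infty}}{\nu\,(1-\sqrt{\beta+\gamma})}.
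$$
Taking $w=u$ and $v=0$ gives $\|u\|_W\le C\|f\|$. ∎

**Remarks.**

1. The constant is the same as the one obtained in [6].
2. Two inputs of the earlier proof are now consequences. Unique solvability of the linear system is the case $F(x,X)=AX$, and density of test functions in $W$ is the equality $V=W$.
3. The only property of $A$ used is $|a(\xi)\eta|\ge\nu|\xi|^2|\eta|$. So the theorem holds for every $A$ with invertible symbol, with $\nu=\min_{|\xi|=|\eta|=1}|a(\xi)\eta|$. The bound on $1/\alpha$ was not used.

## 4. A complement: removing the Lipschitz hypothesis

This section is not needed for Theorem 1. The basic ellipticity condition of [6, Definition 1] is
$$
\alpha(x)\,AZ\cdot[F(x,X+Z)-F(x,X)]\ge\lambda|AZ|^2-\kappa\nu^2|Z|^2 \tag{M}
$$
for a.e. $x$ and all $X,Z\in E$. Here $A$ and $\alpha$ are as before, and $\lambda>\kappa>0$.

It is shown in [6] that the K-condition is equivalent to (M) together with uniform Lipschitz continuity of $F(x,\cdot)$. We do not use that equivalence. We show that (M) alone is enough, with no Lipschitz or growth assumption. I have not seen this statement in the literature. A related weakening of nearness, applied to scalar equations, is due to Buică and Domokos [2].

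**Theorem 2.** *Theorem 1 remains true with (M) in place of (K), where the right side of (1) may now be infinite.*

For example, Theorem 2 covers
$$
F(x,X)=AX+|AX|^2AX+R(x,X),
$$
where $R$ is Carathéodory, $R(\cdot,0)=0$, and $R(x,\cdot)$ is $\ell$-Lipschitz with $0<\ell<\nu$. Here (M) holds with $\alpha=1$, $\lambda=1/2$ and $\kappa=\ell^2/(2\nu^2)$. The cubic growth rules out (K).

We need one more standard fact. If $\Phi:\mathbb R^N\to\mathbb R^N$ is continuous and
$$
(\Phi(s)-\Phi(t))\cdot(s-t)\ge c|s-t|^2\qquad\text{for all }s,t
$$
with some $c>0$, then $\Phi$ is bijective. See Minty [7], or apply the lemma on zeros of vector fields in [5, §9.1]. We use this to solve the equation pointwise for $AX$, much as planar elliptic systems are reduced to nonlinear Beltrami equations.

*Proof.* **The estimate.** Suppose the right side of (1) is finite. Integrate (M) with $X=D^2v$ and $Z=D^2(w-v)$. By (3) and Cauchy–Schwarz,
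$$
(\lambda-\kappa)\|L(w-v)\|\le\|\alpha\|_{L^\infty}\|F(\cdot,D^2w)-F(\cdot,D^2v)\| .
$$
Section 3, applied to $F(x,X)=AX$, shows that $V=W$. So (2) and (3) give (1). Uniqueness and the bound on $u$ follow.

**A change of norm.** For existence, multiply $F$ and $f$ by $\alpha/\lambda$. We may then assume that $\alpha=\lambda=1$ and $\kappa<1$.

Every $t\in\mathbb R^N$ is the image under $A$ of $(a(e_1)^{-1}t)\otimes e_1\otimes e_1$, which has norm at most $|t|/\nu$. Let $Bt\in E$ be the preimage of $t$ of least norm. Then $B$ is linear, $\nu|Bt|\le|t|$, and $P=I-BA$ is the orthogonal projection of $E$ onto $\ker A$. The positive definite quadratic form
$$
|t|_*^2:=|t|^2-\kappa\nu^2|Bt|^2\ \ge\ (1-\kappa)|t|^2
$$
defines a norm on $\mathbb R^N$, and hence an equivalent norm $\|\cdot\|_*$ on $L^2(\mathbb R^n)^N$.

Since $|Z|^2=|PZ|^2+|BAZ|^2$, condition (M) reads
$$
AZ\cdot[F(x,X+Z)-F(x,X)]\ge|AZ|_*^2-\kappa\nu^2|PZ|^2 . \tag{7}
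$$
The same identity and (3) give
$$
\nu^2\|PD^2\varphi\|^2\le\|L\varphi\|^2-\nu^2\|BL\varphi\|^2\le\|L\varphi\|_*^2\qquad(\varphi\in W). \tag{8}
$$

**Solving for $AX$.** By (7), for a.e. $x$ and all $X$, the map $t\mapsto F(x,PX+Bt)$ satisfies the hypothesis on $\Phi$ with $c=1-\kappa$. So there is a unique $\tau(x,X)\in\mathbb R^N$ with
$$
F\big(x,PX+B\tau(x,X)\big)=f(x).
$$
The same monotonicity inequality gives
$$
(1-\kappa)\,|t-\tau(x,X)|\le|F(x,PX+Bt)-f(x)|\qquad(t\in\mathbb R^N). \tag{9}
$$
Since $X=PX+BAX$, we have $F(x,X)=f(x)$ if and only if $AX=\tau(x,X)$.

The map $\tau$ is measurable in $x$. Indeed, fix $X$, enumerate $\mathbb Q^N$, and let $t_m(x)$ be the first $t$ for which the right side of (9) is less than $1/m$. Such a $t$ exists by continuity. Each $t_m$ is measurable, and $t_m\to\tau(\cdot,X)$ a.e. by (9). Also, (9) with $t=0$ and $X=0$ shows that $\tau(\cdot,0)\in L^2$.

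Apply (7) to the points $PX+B\tau(x,X)$ and $P(X+Z)+B\tau(x,X+Z)$. The map $F(x,\cdot)$ takes the same value at both, so
$$
|\tau(x,X+Z)-\tau(x,X)|_*^2\le\kappa\nu^2|PZ|^2 . \tag{10}
$$
In particular, $\tau$ is Carathéodory.

**Existence.** Put $G(u)=Lu-\tau(\cdot,D^2u)$. Then $G(0)\in L^2$, and (10) and (8) give
$$
\|G(u+\varphi)-G(u)-L\varphi\|_*\le\sqrt\kappa\,\|L\varphi\|_*\qquad(u,\varphi\in W).
$$
This is (5) in an equivalent norm, with $k=\sqrt\kappa<1$. Hence (6) holds with different positive constants, and $G$ maps $W$ continuously into $L^2$. Step 3, carried out in the norm $\|\cdot\|_*$, gives $u\in W$ with $G(u)=0$. This means that $F(\cdot,D^2u)=f$ a.e. ∎
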